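\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\width}{width}

\title{Finding the Saddlepoint with Medians Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix entry is a \emph{strict saddlepoint} if it is larger than the rest of
its row and smaller than the rest of its column. Dallant, Haagensen, Jacob,
Kozma, and Wild showed in 2024 that the strict saddlepoint of an $n\times n$
matrix can be found in $O(n)$ time with high probability. In 2026, Dallant
obtained the same bound deterministically, using linear-time selection from
sorted lists, a tool that rests on heap selection or on soft heaps.

We give a simpler proof of both results. Our algorithm is deterministic and
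takes $O(m+n)$ time on an $m\times n$ matrix. Its core is a five-line recursion,
analysed by a short counting argument, and the only outside result it needs is
that a median can be found in linear time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $A$ be a matrix over a totally ordered set. An entry of $A$ is called a
\emph{saddlepoint} if nothing in its row is larger and nothing in its column is
smaller. It is a \emph{strict saddlepoint} if, moreover, no other entry of that
row or column equals it. There is at most one strict saddlepoint: two of them,
$A_{ij}$ and $A_{k\ell}$, could not share a row or column, and would give
$A_{ij}>A_{i\ell}>A_{k\ell}>A_{kj}>A_{ij}$. When $A$ lists the payoffs of a
zero-sum game between two players, its saddlepoints are the equilibria in pure
strategies.

Knuth~\cite[\S\,1.3.2]{Knuth} described $O(n^2)$-time algorithms for finding a
saddlepoint of an $n\times n$ matrix. Without strictness this is the best one
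can do, deterministically~\cite{LTT} or with randomization~\cite{Rand}. For
strict saddlepoints, Llewellyn, Tovey, and Trick~\cite{LTT} achieved
$O(n^{\log_2 3})$ time in 1988. The bound dropped to $O(n\log n)$ in 1991,
through the work of Bienstock, Chung, Fredman, Sch\"affer, Shor, and
Suri~\cite{Bienstock} and of Byrne and Vaserstein~\cite{Byrne}, and to
$O(n\log^* n)$ with the algorithm of Dallant, Haagensen, Jacob, Kozma, and
Wild~\cite{LogStar}.

Linear time is optimal, since the whole row and column of the answer must be
read, and two ways of attaining it are known. The first, again by Dallant,
Haagensen, Jacob, Kozma, and Wild~\cite{Rand}, is a Las Vegas algorithm that
finishes in $O(n)$ time with high probability. It samples in two phases, is
analysed by a series of Chernoff bounds, and ends with a call to one of the
earlier algorithms. The second, by Dallant~\cite{Dallant}, is deterministic. It
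uses a staircase search to shrink at least one side of the matrix, and a
separate reduction when one side has become much shorter than the other. That
reduction runs a linear-time algorithm for selection from sorted lists on lazily
generated lists. The selection algorithm is used as a black box, and comes from
Frederickson's heap selection~\cite{Frederickson} or from its simplification by
Kaplan, Kozma, Zamir, and Zwick~\cite{KKZZ} based on Chazelle's soft
heaps~\cite{Chazelle}.

In this paper we show that one elementary reduction suffices.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, for every $m\times n$ matrix $A$,
returns the strict saddlepoint of $A$ or reports that there is none, in $O(m+n)$
worst-case time.
\end{theorem}

As in earlier work, reading an entry, comparing two entries, and operating on
indices each take constant time, and entries need not be distinct. For $m=n$,
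Theorem~\ref{thm:main} implies the main theorem of~\cite{Rand}, with failure
probability zero and no random bits. The statement is due to
Dallant~\cite{Dallant}; our contribution is the proof. It uses no tail bounds,
staircase search, heaps, or earlier saddlepoint algorithm. The one result we
import is that of Blum, Floyd, Pratt, Rivest, and Tarjan~\cite{BFPRT}: \emph{the
$i$-th smallest of $k$ elements can be found deterministically in $O(k)$ time.}

Several ideas are borrowed. From~\cite{Rand} we take the scheme of deleting rows
with the help of a pivot, the treatment of ties, and the idea (Phase~1 there) of
reading one entry per active line and discarding lines at a quantile, under a
running threshold. As in~\cite{Dallant}, each new query is assigned the next
line in order, and the entries that justify the deletions may be scattered over
the matrix. The new ingredient is a backtracking rule that makes every group of
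queries pay for itself, up to a geometric series.

In \S\,\ref{sec:overall} we reduce Theorem~\ref{thm:main} to finding a pivot,
and in \S\,\ref{sec:pivot} we find one. In \S\,\ref{sec:remarks} we handle equal
entries and add two remarks.

\section{The overall algorithm}\label{sec:overall}

Until \S\,\ref{sec:remarks}, all entries are assumed distinct. A \emph{pivot} of
a matrix with $m$ rows is a value $p$, together with a set $R$ of rows, such
that
\begin{enumerate}
\item[(i)] every column has an entry that is at most $p$, and
\item[(ii)] every row in $R$ has an entry larger than $p$, and $|R|\ge m/10-1$.
\end{enumerate}
\emph{No row of $R$ contains a strict saddlepoint.} Indeed, a strict saddlepoint
$s$ is the minimum of its column, so $s\le p$ by~(i). It is also the maximum of
its row, so that row has no entry larger than $p$.

To \emph{flip} a matrix is to transpose it and reverse the order in which its
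entries are compared. This turns row maxima into column minima and vice versa,
so it preserves the strict saddlepoint. We may therefore always delete from the
longer side, as in Figure~\ref{fig:main}.

\begin{figure}[ht]
\centering
\begin{tabular}{rl}
\multicolumn{2}{l}{\textsc{FindSaddlepoint}$(A)$:}\\[2pt]
1 & $B\gets A$\\
2 & \textbf{while} $\max\{\height(B),\width(B)\}\ge 20$\\
3 & \qquad \textbf{if} $\height(B)<\width(B)$ \textbf{then} flip $B$\\
4 & \qquad $(p,R)\gets\textsc{FindPivot}(B)$\\
5 & \qquad delete from $B$ any $\lceil\height(B)/20\rceil$ of the rows in $R$\\
6 & \textbf{return} the entry of $B$ that is a strict saddlepoint of $A$,
    or \textsc{None}
\end{tabular}
\caption{Shrinking the matrix to constant size.\label{fig:main}}
\end{figure}

We show in \S\,\ref{sec:pivot} (Theorem~\ref{thm:pivot}) that \textsc{FindPivot}
returns a pivot of any matrix that is at least as high as it is wide, in time
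linear in the height. Given this, the main result follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider an iteration, and let $h\ge20$ be the height of $B$ after line~3. Then
$|R|\ge h/10-1\ge h/20$, so line~5 can be carried out, and it leaves $B$
nonempty. If $A$ has a strict saddlepoint, then it is a strict saddlepoint of
$B$ as long as it lies in $B$, so it is never deleted. Hence line~6 gives the
correct answer.

We represent $B$ by two arrays of indices into $A$ and one bit that records
whether it is flipped. An iteration then takes $O(h)$ time and deletes at least
$h/20$ rows of $B$. This is constant time per deleted row or column of $A$, and
thus $O(m+n)$ in total. In line~6 fewer than $400$ entries remain, and we
compare each with its row and column in $A$ in $O(m+n)$ time.
\end{proof}

\section{Finding a pivot}\label{sec:pivot}

In this section $A$ is an $m\times n$ matrix with $m\ge n\ge1$. We read $A$
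through \emph{probes}. The algorithm chooses the column of each probe, while the
rows are taken in the cyclic order $1,2,\dots,m,1,2,\dots$ If an entry is probed
several times, each probe is counted. The procedure is shown in
Figure~\ref{fig:pivot}, where the \emph{median} of $k$ values is the
$\lceil k/2\rceil$-th smallest. At least $k/2$ of the values are greater than or
equal to it, and at most $k/2$ are strictly greater.

\begin{figure}[ht]
\centering
\begin{tabular}{rl}
\multicolumn{2}{l}{\textsc{FindPivot}$(A)$:}\\[2pt]
1 & $p\gets+\infty$; \ $N\gets0$\\
2 & \textsc{Lower}$(\{1,\dots,n\},-\infty)$\\
3 & \textbf{return} $p$ and the set $R$ of rows where a probe read an entry
    larger than $p$\\[10pt]
\multicolumn{2}{l}{\textsc{Lower}$(C,t)$:}\\[2pt]
4 & \textbf{if} $C=\emptyset$ \textbf{then} $p\gets\min\{p,t\}$\\
5 & \textbf{while} $p>t$ \textbf{and} $N<4m$\\
6 & \qquad \textbf{for each} $j\in C$: \ $x_j\gets A_{(N\bmod m)+1,\,j}$; \
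    $N\gets N+1$ \qquad (a probe)\\
7 & \qquad $q\gets$ the median of the values $x_j$, $j\in C$\\
8 & \qquad \textsc{Lower}$\bigl(\{j\in C\mid x_j>q\},\ \max\{t,q\}\bigr)$
\end{tabular}
\caption{Finding a pivot. The candidate $p$ and the probe counter $N$ are
global; $C$, $t$, $q$, and the $x_j$ are local to each call.\label{fig:pivot}}
\end{figure}

The idea is the following. After probing each column once, the median $q$ of the
results is at or below half of the probes, which is what we want for~(ii). It
satisfies~(i), however, only for half of the columns. We therefore search the
other half, recursively, for entries that are at most $q$. If the search
succeeds, then $p$ drops to $q$ or below, half of our probes count towards~(ii),
and we try again with new rows. The parameter $t$ stops a call as soon as it has
done what its caller needs, much like a cutoff in alpha-beta search~\cite{KM}.

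We first bound the running time. Call one execution of lines 6--8 a
\emph{round}, and call the $|C|$ probes of line~6 the round's \emph{own} probes.
A call with $C=\emptyset$ has no rounds, because $p\le t$ after line~4. So every
round begins with between $1$ and $n$ own probes, and no round begins once
$N\ge4m$. The procedure therefore terminates, with
\begin{equation}\label{eq:total}
N<4m+n\le5m .
\end{equation}
A round makes one recursive call and otherwise spends $O(|C|)$ time,
using~\cite{BFPRT} in line~7. This is constant time per own probe. Line~3 takes
one pass over a record of the probes, so the total time is $O(m)$.

\subsection{Correctness}

Property~(i) is an invariant.

\begin{lemma}\label{lem:cover}
At all times, every column has an entry that is at most $p$.
\end{lemma}

\begin{proof}
We claim that in each call \textsc{Lower}$(C,t)$, every column outside $C$ has
an entry at most $t$. For the first call there is no such column. The claim
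passes to the call in line~8, since a column omitted there either lies outside
$C$ or has the entry $x_j\le q$. Now $p$ starts at $+\infty$, and changes only
by taking the value $t$ in a call with $C=\emptyset$.
\end{proof}

For property~(ii), let $p^*$ be the final value of $p$, and call a probe
\emph{high} if the entry it reads is at least $p^*$.

\begin{lemma}\label{lem:round}
If a round is not the last round of its call, then at least half of its own
probes are high.
\end{lemma}

\begin{proof}
Consider the moment when the round's recursive call returns. Another round
follows, so $p>t$ and $N<4m$. The recursive call has just failed its own test in
line~5, and as $N<4m$, this means that $p\le\max\{t,q\}$. Hence $p\le q$. Since
$p$ never increases, $p^*\le q$, and at least half of the $x_j$ are at least
$q$.
\end{proof}

Define the \emph{excess} of a set of probes as its size minus four times the
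number of high probes in it. Excess is additive over disjoint sets.

\begin{lemma}\label{lem:excess}
The probes made during a call \textsc{Lower}$(C,t)$, including those of all
nested calls, have excess at most $2|C|$.
\end{lemma}

\begin{proof}
We use induction on $k=|C|$. A call without rounds has excess $0$, which covers
$k=0$. In any round, the recursive call receives at most $k/2$ columns, and so
has excess at most $k$. If the round is not the last, its own probes have excess
at most $k-4\cdot k/2=-k$ by Lemma~\ref{lem:round}, so the round as a whole
contributes at most $0$. The last round contributes at most $k+k$.
\end{proof}

\begin{theorem}\label{thm:pivot}
Let $A$ be an $m\times n$ matrix with distinct entries and $m\ge n\ge 1$. Then
\textsc{FindPivot}$(A)$ returns a pivot of $A$ in $O(m)$ time.
\end{theorem}

\begin{proof}
The time bound was shown above. Lemma~\ref{lem:cover} gives~(i), and also shows
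that $p>-\infty$ throughout. The first call has $t=-\infty$, so it ends only
when $N\ge4m$. Let $H$ be the total number of high probes.
Lemma~\ref{lem:excess}, applied to the first call, gives
\[
4m-4H\;\le\;N-4H\;\le\;2n\;\le\;2m ,
\]
that is, $H\ge m/2$. By~\eqref{eq:total} and the cyclic order, no row is probed
more than five times, so the high probes lie in at least $m/10$ different rows.
At most one row contains an entry equal to $p^*$, and the others among these
rows belong to $R$. This proves~(ii).
\end{proof}

\section{Further remarks}\label{sec:remarks}

\paragraph{Equal elements.}
For an arbitrary input we break ties as in~\cite{Rand}: in lines 1--5 of
\textsc{FindSaddlepoint}, the entry $A_{ij}$ is treated as the triple
$(A_{ij},i,j)$, and triples are compared lexicographically. All entries become
distinct and all strict inequalities persist, so a strict saddlepoint of $A$
remains one and survives to line~6. That line tests the surviving entries in the
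original order, so it reports nothing spurious. This completes the proof of
Theorem~\ref{thm:main} for all matrices.

\paragraph{The definition of a pivot.}
The (vertical) pivot of~\cite{Rand} is an entry $p$ that satisfies~(i) and is
smaller than at least a quarter of \emph{its own column}. Relaxing this was
necessary: a deterministic algorithm must read $\Omega(n^2)$ entries of an
$n\times n$ matrix to find such an entry. To see this, let an adversary give the
$k$-th distinct entry read in column $j$ the value $-k+j/(n+1)$. At the cost of
one more query, we may assume that the algorithm reads its output $p$, say as
the $k$-th entry of its column. Then $k>n/4$, or else the adversary makes the
unread part of that column very small. Also, at least $k$ entries were read in
every column, or else the adversary violates~(i) by making the unread part of a
column very large. Thus more than $n^2/4$ entries were read.

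\paragraph{Parallelization.}
The randomized algorithm of~\cite{Rand} can also be run in polylogarithmic
parallel time with linear work. Our procedure may go through $\Theta(m)$ rounds,
one after another, and we claim no parallel bound for it.

\end{document}
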